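\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,mathrsfs}

\title{The Exact Threshold for Mixing Circular Colourings of Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\mathscr{C}_{k,q}}
\newcommand{\Mc}{\mathfrak{M}_c}

\begin{document}
\maketitle

\begin{abstract}
Brewster and Noel proved that any two $(k,q)$-colourings of a graph $G$ are joined by a sequence of single-vertex recolourings when $k/q\geq 2col(G)$. We find the optimal form of their theorem for all values of the parameters: every $d$-degenerate graph is $(k,q)$-mixing if and only if $k\geq(2q-1)d+2$. In particular, the circular mixing threshold of a graph with an edge is at most $2(col(G)-1)$, which is best possible for every value of the colouring number.

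We also show that a quadratic number of recolourings suffices when $k/q>2d+1$, and so throughout the range of the theorem of Brewster and Noel.
\end{abstract}

\section{Introduction}

Let $k$ and $q$ be positive integers with $k\geq 2q$. The \emph{circular clique} $G_{k,q}$ is the graph on $\Z_k=\{0,1,\dots,k-1\}$ in which $a$ and $b$ are adjacent if $q\leq|a-b|\leq k-q$. Its vertices are called \emph{colours}, and a homomorphism $G\to G_{k,q}$ is a \emph{$(k,q)$-colouring} of $G$. Suppose that we may change the colour of one vertex at a time, provided that we always have a $(k,q)$-colouring. How large must $k$ be for every colouring to be reachable from every other?

The \emph{$(k,q)$-colour graph} $\Col(G)$ has the $(k,q)$-colourings of $G$ as its vertices, two being adjacent if they differ on exactly one vertex. We call $G$ \emph{$(k,q)$-mixing} if $\Col(G)$ is non-empty and connected. The case $q=1$ is that of classical $k$-colourings. All graphs in this paper are finite and simple, and $k$ and $q$ need not be coprime.

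\begin{defn}[Brewster and Noel~\cite{BN}]
The \emph{circular mixing threshold} $\Mc(G)$ is the infimum of all rationals $r\geq\chi_c(G)$ such that $G$ is $(k,q)$-mixing whenever $k/q\geq r$. Here $\chi_c$ is the circular chromatic number. The \emph{mixing threshold} $\mathfrak{M}(G)$ is the least integer $r\geq\chi(G)$ such that $G$ is $(k,1)$-mixing whenever $k\geq r$.
\end{defn}

A graph is \emph{$d$-degenerate} if its vertices have an ordering $v_1,\dots,v_n$ in which each vertex has at most $d$ earlier neighbours. Once such an ordering is fixed, we call the earlier neighbours of a vertex its \emph{parents}. The \emph{colouring number} $col(G)$ is one more than the least $d$ for which $G$ is $d$-degenerate.

Dyer, Flaxman, Frieze and Vigoda~\cite{DFFV} and Cereceda, van den Heuvel and Johnson~\cite{CHJ} proved the sharp bound $\mathfrak{M}(G)\leq col(G)+1$. For circular colourings, Brewster and Noel obtained the following.

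\begin{thm}[Brewster and Noel~{\cite[Theorem~2.2]{BN}}]\label{BNthm}
Every graph $G$ satisfies $\Mc(G)\leq 2col(G)$.
\end{thm}

Their argument shows, more precisely, that $d$-degenerate graphs are $(k,q)$-mixing for $k\geq(2q-1)d+2q$. By a different method they proved that $\Mc(G)\leq2\Delta(G)$ if $G$ has an edge~\cite[Theorem~4.10]{BN}. Later work settled the complexity of deciding whether two given $(k,q)$-colourings are connected~\cite{BMMN} and characterized $(k,q)$-mixing for $k/q<4$~\cite{BM}. We know of no earlier improvement on Theorem~\ref{BNthm}.

\subsection*{Our Results}

In Section~\ref{degen} we determine exactly which pairs $(k,q)$ guarantee mixing.

\begin{thm}\label{main}
Let $d,k,q$ be positive integers with $k\geq 2q$. The following are equivalent:
\begin{enumerate}[(a)]
\item $k\geq(2q-1)d+2$;
\item every $d$-degenerate graph is $(k,q)$-mixing;
\item every bipartite graph of maximum degree at most $d$ is $(k,q)$-mixing.
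\end{enumerate}
\end{thm}

The main content is that (a) implies (b). For $q=1$ this is the classical bound, and for $q\geq2$ it closes a gap of $2q-2$ colours. Both bounds on $\Mc$ quoted above are consequences of the next statement.

\begin{cor}\label{ratio}
If $G$ has at least one edge, then $\Mc(G)\leq2(col(G)-1)$. For no value of $col(G)$ can this bound be lowered.
\end{cor}

The recolouring sequences in the proofs of Theorems~\ref{BNthm} and~\ref{main} come with only exponential bounds on their length. In Section~\ref{short} we give a second argument, which produces short sequences.

\begin{thm}\label{quad}
Let $d\geq1$ and let $G$ be a $d$-degenerate graph on $n$ vertices. If $r=k/q>2d+1$, then
\[\operatorname{diam}\Col(G)\leq 7\left\lceil\frac{r}{r-2d-1}\right\rceil n^2.\]
In particular, the diameter is at most $14(d+1)n^2$ whenever $k/q\geq2(d+1)$.
\end{thm}

We do not obtain a polynomial bound for all $d$-degenerate graphs in the full range of Theorem~\ref{main}. We do obtain one when the maximum average degree is below $d+1$ by a fixed amount (Proposition~\ref{mad}).

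Section~\ref{examples} contains examples and open questions. One example shows that $\Mc$ is not bounded by any function of $\mathfrak{M}$, which answers a question from~\cite{BN}.

\section{The colouring number}\label{degen}

Throughout the paper, we write
\[p:=2q-1\qquad\text{and}\qquad I(c):=\{c-q+1,\dots,c+q-1\}\subseteq\Z_k.\]
Thus $I(c)$ consists of the $p$ colours which are not adjacent to $c$ in $G_{k,q}$. If the neighbours of a vertex $v$ have colours $c_1,\dots,c_m$, repetitions allowed, then the set of colours \emph{available} for $v$ is
\[A(c_1,\dots,c_m):=\Z_k-\bigcup_{i=1}^m I(c_i).\]

The proofs in~\cite{BN,CHJ,DFFV} delete a vertex $v$ of degree at most $d$ and lift a recolouring sequence from $G-v$ to $G$. Before a neighbour of $v$ is recoloured, $v$ is given a colour compatible with both the old and the new colouring. When $k=pd+2$ and $q\geq 2$, such a colour need not exist. For instance, let $(k,q,d)=(8,2,2)$. If one neighbour of $v$ is coloured $5$, then the other cannot change from $0$ to $2$, since $A(0,2,5)=\emptyset$. Changes by $\pm1$ always leave a colour for $v$. However, $v$ may be unable to reach that colour by changes of $\pm1$, as $A(0,4)=\{2,6\}$ shows.

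We therefore need a set of moves which is small enough that each move can be lifted, and large enough that the lifting uses no other moves. Until the end of the proof of Lemma~\ref{lift}, fix $d\geq1$ and suppose that $k\geq pd+2$.

\begin{defn}
Let $J$ be the graph on $\Z_k$ whose edges are the pairs
\[\{a,\ a+jp+1\},\qquad a\in\Z_k,\quad 0\leq j\leq d.\]
A \emph{$J$-move} changes the colour of one vertex from $a$ to $b$, where $ab\in E(J)$.
\end{defn}

Note that $1\leq jp+1\leq k-1$, so $J$ has no loops. The next two lemmas are the two properties that we require.

\begin{lem}\label{safe}
If $ab\in E(J)$ and $m\leq d-1$, then $A(a,b,c_1,\dots,c_m)\neq\emptyset$ for all colours $c_1,\dots,c_m$.
\end{lem}

\begin{proof}
By symmetry we may take $a=0$ and $b=jp+1$, where $0\leq j\leq d$. For $0\leq i\leq d-1$, define
\[t_i=\begin{cases} q+ip & \text{if } i<j,\\ q+ip+1 & \text{if } i\geq j.\end{cases}\]
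We have $q\leq t_i\leq pd+2-q\leq k-q$, so $t_i$ is adjacent to $0$ in $G_{k,q}$. If $i<j$, then $b-t_i\geq p+1-q=q$, and if $i\geq j$, then $t_i-b\geq q$. Also $|t_i-b|\leq k-q$, because $q\leq t_i\leq k-q$ and $0<b<k$. Hence every $t_i$ belongs to $A(a,b)$.

Now $t_{i+1}-t_i\geq p$ for $0\leq i<d-1$, and $t_0+k-t_{d-1}\geq2q>p$. So a set of $p$ consecutive colours contains at most one of $t_0,\dots,t_{d-1}$. Since $m<d$, one of these colours lies outside $I(c_1)\cup\dots\cup I(c_m)$.
\end{proof}

The second property is proved by following the records of a lattice path, in the manner of the cycle lemma of Dvoretzky and Motzkin~\cite{DM}.

\begin{lem}\label{conn}
If $m\leq d$, then $A(c_1,\dots,c_m)$ induces a non-empty connected subgraph of $J$ for all colours $c_1,\dots,c_m$.
\end{lem}

\begin{proof}
Let $A=A(c_1,\dots,c_m)$. Then $|A|\geq k-pm\geq2$. Let $\tilde A$ be the set of integers whose residue modulo $k$ lies in $A$. For integers $x\leq y$, let $\nu(x,y)$ be the number of pairs $(i,z)$ such that $1\leq i\leq m$, $x<z\leq y$ and $z\equiv c_i\pmod k$. As $\nu$ is additive over consecutive intervals, there is a \emph{height} function $h:\Z\to\Z$ satisfying
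\begin{equation}\label{height}
h(y)-h(x)=y-x-p\,\nu(x,y)\qquad\text{for all }x\leq y.
\end{equation}
Since $\nu(x,x+k)=m$, we have
\begin{equation}\label{drift}
h(x+k)=h(x)+k-pm\geq h(x)+2.
\end{equation}

Suppose that $x<y$ are consecutive elements of $\tilde A$. Each integer strictly between them lies in an interval $\{z-q+1,\dots,z+q-1\}$, where $z\equiv c_i\pmod k$ for some $i$. Such an interval contains neither $x$ nor $y$, and so $x<z<y$. Therefore $y-x-1\leq p\,\nu(x,y)$, that is,
\begin{equation}\label{step}
h(y)\leq h(x)+1\qquad\text{for consecutive elements $x<y$ of $\tilde A$.}
\end{equation}

For $x\in\tilde A$ and an integer $H\geq h(x)$, let $x_H$ be the least element of $\tilde A$ which is at least $x$ and has height at least $H$. It exists by~\eqref{drift}. We have $x_{h(x)}=x$, and $h(x_H)=H$ by~\eqref{step}. Consequently $x_H<x_{H+1}$, while~\eqref{drift} gives $x_{H+1}\leq x_H+k$. Hence $j:=\nu(x_H,x_{H+1})$ satisfies $0\leq j\leq m\leq d$, and by~\eqref{height},
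\[x_{H+1}-x_H=jp+1.\]
So the residues of $x_{h(x)},x_{h(x)+1},x_{h(x)+2},\dots$ form a walk in $J[A]$ which starts at the residue of $x$.

Finally, let $x<y$ be any two elements of $\tilde A$, and let $H$ exceed all of $h(x),h(x+1),\dots,h(y)$. Then $x_H=y_H$. The walks starting at $x$ and $y$ meet, and so $J[A]$ is connected.
\end{proof}

We can now carry out the induction. We keep track of the number of moves for use in Section~\ref{short}.

\begin{lem}\label{lift}
Let $G$ be a graph with an ordering in which every vertex has at most $d$ parents. Any two $(k,q)$-colourings $f$ and $g$ of $G$ are joined by a walk in $\Col(G)$ which consists of $J$-moves. The walk can be chosen so that, for each vertex $v$, the number $R(v)$ of times that $v$ is recoloured satisfies
\begin{equation}\label{count}
R(v)\leq(k-1)\Bigl(1+\sum_{u\text{ a parent of }v}R(u)\Bigr).
\end{equation}
\end{lem}

\begin{proof}
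We use induction on $|V(G)|$, the graph with no vertices being trivial. Let $v$ be the last vertex, so that $v$ has at most $d$ neighbours. Take a walk as in the statement between the restrictions of $f$ and $g$ to $G-v$. Starting from $f$, we perform its moves in order and insert moves of $v$ between them.

Suppose that the next move changes the colour of $u$ from $a$ to $b$. If $u$ is not adjacent to $v$, then we perform it at once. Otherwise, let $c_1,\dots,c_m$ be the current colours of the other neighbours of $v$, where $m\leq d-1$. By Lemma~\ref{safe} there is a colour $c\in A(a,b,c_1,\dots,c_m)$. Both $c$ and the current colour of $v$ belong to $A(a,c_1,\dots,c_m)$, which is the set of colours currently available for $v$. By Lemma~\ref{conn}, we can bring $v$ to the colour $c$ by at most $k-1$ $J$-moves inside this set. We may then recolour $u$ with $b$.

When the walk is exhausted, the current colouring agrees with $g$ on $G-v$. Both $g(v)$ and the current colour of $v$ are then available for $v$. By Lemma~\ref{conn}, at most $k-1$ further $J$-moves bring $v$ to $g(v)$. Thus~\eqref{count} holds for $v$, and the counts for the other vertices are unchanged.
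\end{proof}

For the converse we use a bipartite variant of the graphs $F_{d,q}$ of~\cite[Section~7]{BN}, which Brewster and Noel constructed for the case $k=pd+1$. Call a colouring \emph{frozen} if it is an isolated vertex of the colour graph. A graph with a frozen $(k,q)$-colouring $f$ is not $(k,q)$-mixing, since $f+1$ is another $(k,q)$-colouring.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that (a) holds. Since $k>pd$, every $d$-degenerate graph can be $(k,q)$-coloured greedily, and so (b) follows from Lemma~\ref{lift}. Clearly (b) implies (c).

Now suppose that (a) fails, so that $2q\leq k\leq pd+1$. Let
\[D=\bigl\{\min\{q+ip,\ k-q\}:0\leq i\leq d-1\bigr\}.\]
As $q+(d-1)p=pd+1-q\geq k-q$, the least and greatest elements of $D$ are $q$ and $k-q$. Consecutive elements differ by at most $p$. Therefore
\begin{equation}\label{cover}
\bigcup_{a\in D}I(a)=\Z_k-\{0\}=\bigcup_{a\in D}I(-a).
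\end{equation}
Let $B$ be the bipartite graph with vertices $x_i,y_i$ for $i\in\Z_k$ and edges $x_iy_{i+a}$ for $i\in\Z_k$ and $a\in D$. It is regular of degree $|D|\leq d$. Giving $x_i$ and $y_i$ the colour $i$ defines a $(k,q)$-colouring of $B$, which is frozen by~\eqref{cover}. So (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ratio}]
Let $d=col(G)-1\geq1$, and note that $\chi_c(G)\leq d+1\leq 2d$. If $k/q>2d$, then $k\geq2qd+1=pd+d+1\geq pd+2$, so $G$ is $(k,q)$-mixing. Hence $\Mc(G)\leq2d$.

When $k=pd+1$, the graph $B$ above is $d$-regular. It satisfies $col(B)=d+1$ and $\Mc(B)\geq k/q=2d-(d-1)/q$, which tends to $2d$ as $q\to\infty$.
\end{proof}

The bound $2(col(G)-1)$ is the same as Zhu's bound~\cite{Zhu} on the circular list chromatic number. For classical colourings, by contrast, the sharp bounds for mixing and for list colouring differ by one.

\section{Short recolouring sequences}\label{short}

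For classical colourings of a $d$-degenerate graph on $n$ vertices, Cereceda~\cite{Cereceda} proved that the colour graph has diameter $O(n^2)$ if $k\geq2d+1$. Bousquet and Heinrich~\cite{BH} extended this to $k\geq\frac32(d+1)$, and proved the bound $O_d(n^{d+1})$ for $k\geq d+2$. For fixed $k$ and $q$ with $k/q<4$, every component of $\Col(G)$ has diameter $O(n^2)$~\cite{BMMN}.

To prove Theorem~\ref{quad}, we move all of the colours into a clique of $G_{k,q}$ with $2d+1$ vertices. This reduces the problem to Cereceda's theorem. We borrow from~\cite{BH} the plan of working backwards along the ordering and adapting the vertices already treated to the colour of the next one. Here the adaptation consists of rotating the clique until it contains that colour.

Fix a graph $G$ with an ordering $v_1,\dots,v_n$ in which each vertex has at most $d$ parents.

\begin{lem}\label{round}
Let $f$ be a $(k,q)$-colouring of $G$ and let $f':V(G)\to\Z_k$. Suppose that $f'(v)$ is adjacent in $G_{k,q}$ to both $f(u)$ and $f'(u)$ whenever $u$ is a parent of $v$. Then $f'$ is a $(k,q)$-colouring, and it can be reached from $f$ by recolouring once each vertex on which they differ.
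\end{lem}

\begin{proof}
Recolour in the order $v_n,\dots,v_1$. If $u$ is a parent of $v$, then at all times their colours are $(f(u),f(v))$, $(f(u),f'(v))$ or $(f'(u),f'(v))$.
\end{proof}

Let $N=2d+1$ and suppose that $k>Nq$. Define
\[\delta:=\lceil k/N\rceil-q\geq1\qquad\text{and}\qquad\Lambda:=\bigl\{\lfloor jk/N\rfloor:0\leq j\leq N-1\bigr\}\subseteq\Z_k.\]
Each of the $N$ gaps between cyclically consecutive elements of $\Lambda$ has length $\lfloor k/N\rfloor$ or $\lceil k/N\rceil$, and $\lfloor k/N\rfloor\geq\max\{q,q+\delta-1\}$. In particular, two consecutive gaps have total length at least $p+\delta$. Hence every translate $\Lambda+t$ has the following properties:
\begin{enumerate}[(i)]
\item it is a clique of size $N$ in $G_{k,q}$;
\item its longest gap has length exactly $q+\delta$;
\item any $p+\delta$ consecutive colours include at most two of its elements.
\end{enumerate}

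\begin{defn}
For $0\leq i\leq n$ and $t\in\Z_k$, a $(k,q)$-colouring $f$ of $G$ is \emph{$(i,t)$-aligned} if $f(v_j)\in\Lambda+t$ for all $j>i$.
\end{defn}

\begin{lem}\label{rotate}
Let $f$ be $(i,t)$-aligned and let $1\leq s\leq\delta$. An $(i,t+s)$-aligned colouring can be reached from $f$ in at most $2(n-i)$ steps, without recolouring any of $v_1,\dots,v_i$.
\end{lem}

\begin{proof}
Let $P=\{v_1,\dots,v_i\}$, and let $f'$ agree with $f$ on $P$. For $j=i+1,\dots,n$ in turn, choose $f'(v_j)\in\Lambda+t$ so that, for each parent $u$ of $v_j$,
\begin{itemize}
\item $f'(v_j)\notin\{f(u)-q+1-s,\dots,f(u)+q-1\}$ if $u\in P$, and
\item $f'(v_j)\notin\{f(u),f'(u)\}$ if $u\notin P$.
\end{itemize}
The first of these sets consists of $p+s$ consecutive colours. So, by (iii), each parent excludes at most two of the $2d+1$ candidates, and a choice exists. By (i) and Lemma~\ref{round}, we can reach $f'$ from $f$ in at most $n-i$ steps.

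We now add $s$ to the colour of each vertex outside $P$. If $v\notin P$ has a neighbour $u\in P$, then $u$ is a parent of $v$, so neither $f'(v)$ nor $f'(v)+s$ lies in $I(f(u))$. It remains to choose an order which respects the edges of $G-P$. By (ii), we can represent the elements of $\Lambda+t$ by integers $\lambda_1<\dots<\lambda_N$ with $\lambda_N-\lambda_1=k-q-\delta$. Recolour first the vertices of $G-P$ which $f'$ colours $\lambda_N$, then those which it colours $\lambda_{N-1}$, and so on. Consider an edge of $G-P$ whose ends have colours $\lambda_a<\lambda_b$ under $f'$. At all times, the difference between their colours is $\lambda_b-\lambda_a$ or $\lambda_b-\lambda_a+s$. Both numbers lie between $q$ and $k-q$, so all $n-i$ steps are valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quad}]
The case $n=1$ is trivial. Since the stated bound does not increase when $d$ is decreased, we may assume that $d\leq n-1$. Thus $N<2n$. Let $M=\lceil r/(r-N)\rceil$. From $\delta\geq q(r-N)/N$ we obtain
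\begin{equation}\label{M}
q+\delta\leq\Bigl(\frac{N}{r-N}+1\Bigr)\delta\leq M\delta.
\end{equation}

Every colouring is $(n,0)$-aligned. Suppose that we have reached an $(i,t)$-aligned colouring, where $i\geq1$. By (ii), the colour of $v_i$ belongs to $\Lambda+t+e$ for some $e$ with $0\leq e<q+\delta$. By~\eqref{M}, at most $M$ applications of Lemma~\ref{rotate} give an $(i,t+e)$-aligned colouring. As $v_i$ has kept its colour, this colouring is also $(i-1,t+e)$-aligned. Hence any colouring can be transformed into a $(0,t)$-aligned colouring, for some $t$, in at most
\[\sum_{i=1}^n2M(n-i)\leq Mn^2\]
steps.

Do this for each of two given colourings. Since $k\leq N(q+\delta)\leq NM\delta$, at most $NM$ further applications of Lemma~\ref{rotate} to the first of them, with $i=0$, make the two values of $t$ equal. This takes at most $2NMn\leq4Mn^2$ steps.

We now have colourings $f$ and $g$ with values in the same clique $\Lambda+t$. We complete the proof by verifying Cereceda's bound. Suppose that $f$ and $g$ agree on $v_1,\dots,v_{i-1}$. Let $f'$ agree with $g$ on $v_1,\dots,v_i$. For $j=i+1,\dots,n$ in turn, choose $f'(v_j)\in\Lambda+t$ different from $f(u)$ and $f'(u)$ for every parent $u$ of $v_j$. By Lemma~\ref{round}, we can reach $f'$ from $f$ in at most $n$ steps. Repeating this for $i=1,\dots,n$ transforms $f$ into $g$ in at most $n^2$ steps.

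The total is at most $(2M+4M+1)n^2\leq7Mn^2$. Finally, if $r\geq2d+2$, then $M\leq2d+2$.
\end{proof}

For slightly sparser graphs, a polynomial bound holds all the way down to the threshold. Let $\operatorname{mad}(G)$ be the largest average degree of a subgraph of $G$. For $q=1$, the polynomial bound below is due to Bousquet and Perarnau~\cite{BP}. We combine Lemma~\ref{lift} with the layering used there and in~\cite{Feghali}.

\begin{prop}\label{mad}
Fix positive integers $d,k,q$ with $k\geq(2q-1)d+2$, and fix $0<\varepsilon\leq1$. If $G$ has $n$ vertices and $\operatorname{mad}(G)\leq d+1-\varepsilon$, then $\Col(G)$ has diameter $n^{O(1)}$. If $\Delta(G)\leq d$, then it has diameter $O(n)$.
\end{prop}

\begin{proof}
Suppose that $V(G)$ is partitioned into independent sets $V_1,\dots,V_L$ so that each vertex has at most $d$ neighbours in earlier sets. Order the vertices accordingly. Induction on $\ell$ in~\eqref{count} gives $R(v)\leq(kd)^\ell$ for $v\in V_\ell$. So the diameter is at most $n(kd)^L$.

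If $\Delta(G)\leq d$, we can use the classes of a proper $(d+1)$-colouring. If $\operatorname{mad}(G)\leq d+1-\varepsilon$, then every induced subgraph on $n'$ vertices has at least $\varepsilon n'/(d+1)$ vertices of degree at most $d$. These include an independent set of size at least $\varepsilon n'/(d+1)^2$. Repeatedly delete such a set, and number the sets in reverse order of deletion. This gives a partition with $L\leq1+\varepsilon^{-1}(d+1)^2\ln n$.
\end{proof}

\section{Examples and discussion}\label{examples}

For planar graphs, Corollary~\ref{ratio} lowers the bound on $\Mc$ from $12$ to $10$. For non-bipartite $2$-degenerate graphs, such as non-bipartite outerplanar and series-parallel graphs, we obtain a complete answer.

\begin{prop}
A non-bipartite $2$-degenerate graph is $(k,q)$-mixing if and only if $k/q\geq4$.
\end{prop}

\begin{proof}
For $d=2$, condition (a) of Theorem~\ref{main} reads $k\geq4q$. On the other hand, no non-bipartite graph is $(k,q)$-mixing when $k/q<4$~\cite[Theorem~5.1]{BN}.
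\end{proof}

Taking $d=1$ and $3<k/q<4$ in the next example shows that the exponent in Theorem~\ref{quad} cannot be reduced in general. It adapts the quadratic lower bound of Bonamy et al.~\cite{BJLPP} for $3$-colourings of paths.

\begin{prop}
If $2<k/q<4$ and $P_n$ is the path $v_1\cdots v_n$, where $n\geq2$, then $\Col(P_n)$ has diameter at least $\lfloor n^2/4\rfloor$.
\end{prop}

\begin{proof}
A \emph{lift} of a colouring $f$ is an integer-valued function $F\equiv f\pmod k$ such that $q\leq F(v_{i+1})-F(v_i)\leq k-q$ for all $i<n$. Every colouring has a lift, which is unique up to adding a multiple of $k$. The difference $F(v_{i+1})-F(v_{i-1})$ lies between $2q$ and $2k-2q$. As $2k-4q<k$, it is determined by $f(v_{i-1})$ and $f(v_{i+1})$. It follows that recolouring one vertex corresponds to changing the lift at that vertex only, and by at most $k-2q$.

Consider the colourings $v_i\mapsto iq$ and $v_i\mapsto i(k-q)$, reduced modulo $k$. A walk from the first to the second changes the lift at $v_i$ by $(k-2q)(i-x)$ in total, for some real $x$ which does not depend on $i$. Its length is therefore at least $\sum_{i=1}^n|i-x|\geq\lfloor n^2/4\rfloor$.
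\end{proof}

One might hope to deduce bounds such as Corollary~\ref{ratio} from their classical counterparts. Brewster and Noel~\cite[Section~7.1]{BN} asked whether $\Mc(G)/\mathfrak{M}(G)$ is bounded. We observe that two ingredients of their own work combine to show that it is not.

\begin{prop}
For $m\geq3$, the graph $G=G_{3m-2,m}$ satisfies $\mathfrak{M}(G)\leq4$ and $\Mc(G)\geq(3m-2)/2$.
\end{prop}

\begin{proof}
A result of~\cite{BN2}, restated as~\cite[Lemma~6.6]{BN}, says that $\mathfrak{M}(G_{k,q})\leq\lceil k/q\rceil+1$ whenever $k\geq3(q-1)+1$. This gives the first inequality.

For the second, let $k=3m-2$ and $f(x)=3x\bmod k$. The neighbours $x+m,\dots,x+2m-2$ of a vertex $x$ receive the colours
\[f(x)+2,\ f(x)+5,\ \dots,\ f(x)+k-2.\]
So $f$ is a $(k,2)$-colouring, and $f(x)$ is the only colour available for $x$. (Up to isomorphism, this is the frozen colouring of $F_{m-1,2}$ in~\cite{BN}.) Hence $G$ is not $(k,2)$-mixing.
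\end{proof}

\subsection{Questions for future study}

Theorem~\ref{main} settles connectedness, but the diameter remains open when $(2q-1)d+2\leq k\leq(2d+1)q$. For $q=1$, the next question has a positive answer by~\cite{BH}.

\begin{ques}
Fix $d,k,q$ with $k\geq(2q-1)d+2$. Is the diameter of $\Col(G)$ bounded by a polynomial in $|V(G)|$ over all $d$-degenerate graphs $G$?
\end{ques}

Planar graphs may well mix earlier than their colouring number predicts. Since $\Mc(K_4)=5$ by~\cite{BN}, the answer to our last question lies between $5$ and $10$.

\begin{ques}
What is the supremum of $\Mc(G)$ over all planar graphs $G$?
\end{ques}

\end{document}
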